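# The automorphism group of the Fermat quartic surface needs exactly fifteen generators

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X=\{x_0^4+x_1^4+x_2^4+x_3^4=0\}\subset\mathbb P^3_{\mathbb C}$ and $G=\operatorname{Aut}(X)$. Let $G_0\subset G$ be the symplectic subgroup, that is, the stabilizer of a nonzero holomorphic 2-form $\omega$.

Segre proved that $G$ is infinite, and by Sterk [St] it is finitely generated. The best previous result is the following computer-assisted theorem of Keum, Oguiso and Yu.

**Theorem** ([KOY, Theorem 1.1]). *$G$ is generated by sixteen explicit automorphisms $g_1,\dots,g_{16}$.*

Here $g_1$ (of order 4) and $g_2$ (of order 2) generate the group $K=(\mu_4^4\rtimes\mathfrak S_4)/\mu_4$ of projective automorphisms. The elements $g_3,\dots,g_{16}$ are anti-symplectic involutions attached to elliptic fibrations.

We lower the number of generators and prove that the new number is optimal.

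**Theorem 1.**

1. *$g_{11}\in\langle g_1,g_2,g_3,g_{12}\rangle$. Hence the fifteen elements $g_i$ with $i\ne11$ generate $G$.*
2. *$G$ surjects onto $(\mathbb Z/2)^{15}$. Hence the minimal number of generators of $G$, of finite or infinite order, is exactly $15$.*
3. *$G^{\rm ab}\cong\mathbb Z/4\oplus(\mathbb Z/2)^{14}$ and $G_0^{\rm ab}\cong\mathbb Z^{26}\oplus\mathbb Z/2$.*

Part of the argument applies to every K3 surface of maximal Picard number.

**Theorem 2.** *Let $Y$ be a complex K3 surface of Picard number $20$, and put $\Delta=|\det \operatorname{NS}(Y)|$. The symplectic automorphism group of $Y$ has first Betti number at least $\Delta/8-2$, and $\operatorname{Aut}(Y)$ needs more than $\Delta/48$ generators.*

In Picard number 3, Hashimoto and Lee [HL] found K3 surfaces whose automorphism groups are free of arbitrarily large rank.

The theorem of [KOY] is used only to know that $g_1,\dots,g_{16}$ generate $G$. The relation in (1), the surjection in (2) and Theorem 2 do not depend on it, and their proofs need no computer.

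Section 3 proves the relation. Section 4 constructs homomorphisms $G_0\to\mathbb Z$ by counting hyperplane crossings. This idea goes back to Millson [Mi], and its link with modular forms to Kudla and Millson [KM]. These homomorphisms account for fourteen generators. The fifteenth is detected in Section 5, by a character built from Vinberg's reflection group.

## 2. Notation and standard facts

Let $S=\operatorname{NS}(X)$, let $h$ be the hyperplane class, and let $A=S^*/S$. The transcendental lattice of $X$ is $\langle8\rangle^2$, and
$$S\cong U\oplus E_8^2\oplus\langle-8\rangle^2,$$
with $E_8$ negative definite. A *root* is a vector of square $-2$. Let $O^+(S)$ be the group of isometries preserving the positive cone $P$, and let $W$ be the normal subgroup generated by the reflections in roots.

We use the following consequences of the Torelli theorem (see [KOY, §§2, 5]).

* $G=G_0\rtimes\langle J\rangle$, where $J=\operatorname{diag}(1,1,1,\sqrt{-1})$. The group $G$ acts faithfully on $S$, and anti-symplectic elements act on $A$ as $-1$.
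* The kernel of $O^+(S)\to O(A)$ is $\Gamma_0=W\rtimes G_0$. This holds for every projective K3 surface.
* Consequently $\Gamma:=W\rtimes G$ contains the group $\Gamma_\pm$ of all elements of $O^+(S)$ acting on $A$ as $\pm1$. The stabilizer of $h$ in $\Gamma$ is $K$.

## 3. Removing a generator

### 3.1. Lines

Let $\xi=e^{2\pi\sqrt{-1}/8}$. The 48 lines on $X$ form three families, indexed by odd residues $i,j$ modulo 8:
$$L_{ij}: x_0=\xi^ix_1,\ x_2=\xi^jx_3;\qquad M_{ij}: x_0=\xi^ix_2,\ x_1=\xi^jx_3;\qquad N_{ij}: x_0=\xi^ix_3,\ x_1=\xi^jx_2.$$
They generate $S$ (Mizukami; see [SSL]). Two distinct lines of one family meet exactly when their first indices or their second indices agree. Between families, with congruences modulo 8,
$$\begin{aligned}L_{ij}\cdot M_{kl}=1&\iff i-j\equiv k-l,\\ L_{ij}\cdot N_{kl}=1&\iff i+j\equiv k-l,\\ M_{ij}\cdot N_{kl}=1&\iff i+j\equiv k+l.\end{aligned}\tag{1}$$
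Every intersection number in this section follows from these rules together with $h^2=4$, $h\cdot\ell=1$ and $\ell^2=-2$ for a line $\ell$. The *table* of a class $x$ is the triple of matrices $(x\cdot L_{ij})$, $(x\cdot M_{ij})$, $(x\cdot N_{ij})$, with $i,j=1,3,5,7$.

The generators $g_3,g_{11},g_{12}$ of [KOY] come from elliptic fibrations with the following fibre classes and sections.

| $n$ | fibre class $f_n$ | $C_n$ | $C_n'$ |
|---|---|---|---|
| 3 | $N_{77}+M_{33}+L_{33}+N_{71}$ | $L_{71}$ | $N_{37}$ |
| 11 | $2(L_{75}+L_{55}+L_{51}+M_{37})+L_{77}+N_{15}+M_{35}+M_{57}$ | $L_{17}$ | $L_{17}$ |
| 12 | $N_{13}+M_{31}+M_{35}+N_{71}+M_{53}+M_{13}$ | $N_{15}$ | $N_{15}$ |

On the generic fibre, $g_n$ is defined by $Q+g_n(Q)\sim C_n+C_n'$.

### 3.2. Lattice involutions

Suppose $f,f'\in S\cap\overline P$ satisfy $f^2=f'^2=0$ and $f\cdot f'=2$. Let $r_1,\dots,r_m$ be mutually orthogonal roots that are orthogonal to $f$ and $f'$. Define
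$$\tau(x)=-x+(x\cdot f')f+(x\cdot f)f'-\sum_j(x\cdot r_j)r_j.\tag{2}$$
This isometry is $+1$ on the span of $f,f',r_1,\dots,r_m$ and $-1$ on its orthogonal complement. It acts on $A$ as $-1$, so $\tau\in\Gamma$.

Put $f_3'=f_3+C_3+C_3'$, and put $f_n'=2f_n+2C_n$ for $n=11,12$.

**Lemma 3.** *For $n=3,11,12$, every isometry (2) formed with $f_n,f_n'$ lies in $Wg_n$.*

*Proof.* Omitting the $r_j$ changes $\tau$ by an element of $W$, so assume $m=0$. Since $g_n\tau\in\Gamma_0$, there is $w\in W$ with $a=wg_n\tau\in G_0$. Both $f_n$ and $wf_n=af_n$ are nef. Hence $wf_n=f_n$, and $w$ is a product of reflections in fibre components.

Each of $w,g_n,\tau$ preserves the span of the components of each fibre, so $a$ preserves every reducible fibre. There are at least three reducible fibres, because $C_n$ meets three vertical lines:

* $N_{77},L_{75},N_{55}$ for $n=3$;
* $L_{77},N_{33},N_{77}$ for $n=11$;
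* $N_{13},M_{77},N_{55}$ for $n=12$.

So $a$ acts trivially on the base.

Modulo vertical classes, $w$ is trivial, and both $g_n$ and $\tau$ act by $x\mapsto-x+(x\cdot f_n)(C_n+C_n')$. Thus $a$ acts trivially on the Picard group of the generic fibre, and in particular $a(C_n)=C_n$. An automorphism of an elliptic curve in characteristic zero that fixes the origin and the invariant differential is trivial. So $a=1$. ∎

Call a pair of lines from different families *good* if the two sides of the relevant congruence in (1) differ by $\pm2$.

The group $K$ is transitive on good pairs. Indeed, it permutes the three families as $\mathfrak S_3$. Its diagonal subgroup acts simply transitively on the 64 pairs $(L_{ij},M_{kl})$ with a given value of $(i-j)-(k-l)$, and the swap $x_1\leftrightarrow x_2$ changes the sign of that value.

We use two good pairs. The lines meeting both members of each pair are as follows:
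$$\{L_{35},N_{17}\}:\quad L_{37},\,L_{55},\,M_{35},\,M_{71},\,N_{11},\,N_{77};$$
$$\{L_{57},M_{33}\}:\quad L_{55},\,L_{77},\,M_{13},\,M_{35},\,N_{15},\,N_{51}.$$
By transitivity, every good pair $\{\ell,\ell'\}$ has six common neighbours, and they are pairwise disjoint. Let $\sigma(\ell,\ell')$ be the isometry (2) formed with $h-\ell$, $h-\ell'$ and these six lines. Let $\Sigma$ be the set of all these involutions. It is a single orbit under conjugation by $K$.

**Lemma 4.** *Every isometry of $S$ that fixes $h$ normalizes $\Sigma$.*

*Proof.* Such an isometry permutes the lines, since they are the roots of degree 1. By (1), three pairwise meeting lines belong to one family. Conversely, any two meeting lines of one family lie in such a triple. Hence the isometry permutes the families.

Two lines from different families have 0, 6 or 4 common neighbours, according as the difference in (1) is $0$, $\pm2$ or $4$. So good pairs go to good pairs. ∎

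Put $H=W\cdot\langle K,g_3,g_{12}\rangle\subset\Gamma$. Since $H\cap G=\langle K,g_3,g_{12}\rangle$, it suffices to prove that $g_{11}\in H$.

### 3.3. The group $H$ contains $\Sigma$

Let $\tau_3$ be the isometry (2) formed with $f_3,f_3'$ and the seven orthogonal roots
$$L_{33},\quad f_3-N_{77},\quad f_3-L_{57}-M_{57},\quad f_3-L_{75},\quad N_{53},\quad f_3-h+L_{53}+M_{53},\quad h-L_{77}-N_{57}.$$
By Lemma 3, $\tau_3\in H$. Formula (2) gives
$$\tau_3h=-h+4(L_{71}+N_{37})+3(N_{77}+L_{75})+2(L_{57}+M_{57}+L_{77}+N_{57}-L_{53}-M_{53})-L_{33}-N_{53}.$$
This class has degree 12 and table
$$\begin{pmatrix}2&2&4&4\\4&1&6&1\\5&5&1&1\\1&4&1&6\end{pmatrix},\quad
\begin{pmatrix}4&5&2&1\\2&1&4&5\\2&5&4&1\\4&1&2&5\end{pmatrix},\quad
\begin{pmatrix}1&1&4&6\\5&4&2&1\\5&1&2&4\\1&6&4&1\end{pmatrix}.$$

The involution $k_1:x\mapsto(x_0:-x_1:x_3:x_2)$ lies in $K$. It acts by $L_{ij}\mapsto L_{i+4,-j}$ and $M_{ij}\leftrightarrow N_{i,j+4}$. Put $p=k_1\tau_3h$ and
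$$q=\sigma(L_{35},N_{17})h=5h-3(L_{35}+N_{17})-(L_{37}+L_{55}+M_{35}+M_{71}+N_{11}+N_{77}).$$
These classes have the following intersection numbers.

| | $h$ | $N_{77}$ | $M_{33}$ | $L_{33}$ | $N_{71}$ | $L_{71}$ | $N_{37}$ | $L_{57}$ | $M_{57}$ | $L_{75}$ | $N_{53}$ | $L_{53}$ | $M_{53}$ | $L_{77}$ | $N_{57}$ |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $p$ | 12 | 1 | 1 | 1 | 2 | 1 | 1 | 2 | 1 | 1 | 1 | 4 | 4 | 4 | 5 |
| $q$ | 8 | 1 | 2 | 1 | 1 | 1 | 1 | 1 | 2 | 1 | 1 | 2 | 2 | 4 | 1 |

So both $p$ and $q$ have products $5,7$ with $f_3,f_3'$, and products $1,4,2,4,1,1,3$ with the seven roots. Also
$$p\cdot q=60-3(4+5)-(1+2+5+4+2+1)=18.$$
By (2),
$$\tau_3p\cdot q=-18+35+35-48=4.$$
Two vectors of square 4 in $P$ with product 4 are equal, by the Hodge index theorem. Hence $\tau_3k_1\tau_3h=\sigma(L_{35},N_{17})h$, and so $\sigma(L_{35},N_{17})\in\tau_3k_1\tau_3K$. Therefore
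$$\Sigma\subset H.\tag{3}$$

### 3.4. Two conjugate reflections

Put
$$v_{12}=\tfrac14(2f_{12}+N_{15}-N_{51}+N_{77}-N_{33}).$$
Then $v_{12}^2=-\frac12$ and $h\cdot v_{12}=3$. The table of $v_{12}$ is
$$\begin{pmatrix}0&1&1&1\\1&1&1&0\\1&1&0&1\\1&0&1&1\end{pmatrix},\quad
\begin{pmatrix}1&0&1&1\\0&2&0&1\\1&0&1&1\\1&1&1&0\end{pmatrix},\quad
\begin{pmatrix}1&0&0&2\\1&1&1&0\\1&1&0&1\\0&1&2&0\end{pmatrix}.$$
In particular $v_{12}\in S^*$.

The element $k_2:x\mapsto(x_0:\sqrt{-1}\,x_3:x_2:-x_1)$ of $K$ acts by
$$L_{ij}\mapsto N_{i+4,2-j},\qquad M_{ij}\mapsto M_{i,6-j},\qquad N_{ij}\mapsto L_{i-2,4-j}.$$
So $k_2v_{12}$ has product 2 with $L_{57}$ and with $M_{33}$, and product 0 with their six common neighbours. Write $\sigma=\sigma(L_{57},M_{33})$ and define
$$v_{11}=\sigma k_2v_{12}=2h-L_{57}-M_{33}-k_2v_{12}.$$
Then $v_{11}^2=-\frac12$ and $h\cdot v_{11}=3$. The table of $v_{11}$ is
$$\begin{pmatrix}0&1&2&0\\1&0&1&1\\0&1&0&2\\2&1&0&0\end{pmatrix},\quad
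\begin{pmatrix}1&0&1&1\\1&2&0&0\\1&1&1&0\\0&0&1&2\end{pmatrix},\quad
\begin{pmatrix}1&1&0&1\\1&0&1&1\\0&1&1&1\\1&1&1&0\end{pmatrix}.$$

For $n=11,12$ we have $v_n\in S^*$ and $4v_n\in S$. Hence the reflection $\rho_n(x)=x+4(x\cdot v_n)v_n$ is an isometry of $S$.

**Lemma 5.** *For $n=11,12$ there is an involution $\tau_n\in Wg_n$ with $\tau_nh=\rho_nh$.*

*Proof.* Consider the following four roots. Each is a quadrangle of lines minus a line disjoint from it.
$$\begin{aligned}y_0&=L_{37}+L_{51}+M_{37}+M_{73}-M_{55},& y_1&=L_{11}+L_{55}+M_{77}+L_{15}-N_{11},\\ y_2&=L_{11}+L_{55}+M_{77}+L_{51}-N_{11},& y_3&=M_{13}+M_{31}+N_{13}+N_{57}-N_{35}.\end{aligned}$$
For each $n$, the next table lists twelve mutually orthogonal roots, all orthogonal to $f_n$, $C_n$ and $v_n$.

| roots for $n=11$ | degree | roots for $n=12$ | degree |
|---|---|---|---|
| $f_{11}-L_{77}$ | 11 | $f_{12}-N_{13}$ | 5 |
| $N_{15}$ | 1 | $M_{35}+N_{71}+M_{53}$ | 3 |
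| $L_{55}+2L_{51}+2M_{37}+M_{35}+M_{57}$ | 7 | $N_{71}$ | 1 |
| $L_{55}$ | 1 | $f_{12}-M_{77}$ | 5 |
| $M_{37}+M_{35}+M_{57}$ | 3 | $f_{12}-M_{77}-L_{11}-L_{55}$ | 3 |
| $M_{37}$ | 1 | $f_{12}-N_{55}$ | 5 |
| $f_{11}-N_{33}$ | 11 | $N_{37}$ | 1 |
| $f_{11}-N_{77}$ | 11 | $L_{37}$ | 1 |
| $2h-2L_{57}-N_{37}-N_{73}+L_{33}$ | 5 | $L_{73}$ | 1 |
| $L_{33}$ | 1 | $y_1$ | 3 |
| $f_{11}-y_0$ | 9 | $y_2$ | 3 |
| $f_{11}-y_0-M_{13}-M_{71}$ | 7 | $y_3$ | 3 |

Moreover $v_n\cdot f_n=v_n\cdot C_n=0$. Let $\tau_n$ be the isometry (2) formed with $f_n,f_n'$ and these roots. By Lemma 3, $\tau_n\in Wg_n$.

Now project $h$ orthogonally onto each of these pieces. With $d=h\cdot f_n$, the projection to $\langle f_n,C_n\rangle$ has square $2d^2+2d$. The projection to a root $r$ has square $-(h\cdot r)^2/2$. The projection to $v_n$ is $-6v_n$, of square $-18$. The totals are
$$312-\tfrac{580}2-18=4\quad(n=11),\qquad 84-\tfrac{124}2-18=4\quad(n=12).$$
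Both equal $h^2$, and the remaining orthogonal complement is negative definite. So $h$ is the sum of these projections. The involution $\tau_n$ fixes all of them except $-6v_n$, which it negates. Therefore $\tau_nh=h+12v_n=\rho_nh$. ∎

### 3.5. Proof of Theorem 1(1)

By Lemma 5, the isometry $\kappa=\tau_{12}\rho_{12}k_2^{-1}$ fixes $h$. Since $v_{11}=\sigma k_2v_{12}$, we have
$$\rho_{11}=\sigma k_2\rho_{12}k_2^{-1}\sigma=\sigma k_2\tau_{12}\kappa\sigma.$$
Hence
$$\tau_{11}h=\rho_{11}h=\sigma\,k_2\,\tau_{12}\,(\kappa\sigma\kappa^{-1})\,h.$$
By (3), Lemma 4 and Lemma 5, all four factors on the right lie in $H$. The stabilizer of $h$ in $\Gamma$ is $K\subset H$. So $\tau_{11}\in H$, and therefore $g_{11}\in H$. ∎

## 4. Wall-crossing homomorphisms

In this section $Y$ is any K3 surface of Picard number 20, and $S,A,P,W,\Gamma_0,G_0$ refer to $Y$. The group $A$ has order $\Delta$ and is generated by at most two elements. Give it the quadratic form $q(x)=-x^2/2 \bmod 1$, which has signature $18\equiv2\pmod 8$.

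Write $\mathbf e(t)=e^{2\pi it}$. The Weil representation of $SL_2(\mathbb Z)$ on $\mathbb C[A]$ sends the two standard generators to
$$\mathsf T\mathfrak e_\mu=\mathbf e(q(\mu))\mathfrak e_\mu,\qquad \mathsf S\mathfrak e_\mu=\frac{-i}{\sqrt\Delta}\sum_\nu\mathbf e(-(\mu,\nu))\mathfrak e_\nu,$$
where $(\mu,\nu)$ is the bilinear form of $q$. Let $\mathcal S_{10}(A)$ be the space of cusp forms of weight 10 for this representation.

We need the following case of Müller's solution of the basis problem.

**Theorem** ([Mü, main theorem, with $m=18$ and $k=10$]). *The space $\mathcal S_{10}(A)$ is spanned by the series*
$$\sum_{\mu\in A}\ \sum_{y\in\phi(\mu)}(y,\lambda)\,\mathbf e\big(\tfrac12(y,y)\tau\big)\,\mathfrak e_\mu.\tag{4}$$
*Here $N$ runs over the even positive definite lattices of rank $18$, $\phi$ over the isometries $A\to N^*/N$, and $\lambda$ over $N$.*

Müller's hypotheses hold because $m>6$ and every $p$-rank of $A$ is less than $m-2$.

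**Proposition 6.** *There is a surjection $\Phi$ from $G_0$ onto a free abelian group $\Lambda$ of rank at least $\dim\mathcal S_{10}(A)$. It satisfies $\Phi(\gamma g\gamma^{-1})=-\Phi(g)$ whenever $\gamma\in\operatorname{Aut}(Y)$ acts on $A$ as $-1$.*

*Proof.* For $\mu\in A$, rational $n>0$ and $x,x'\in P$, put
$$c_{\mu,n}(x,x')=\sum_{v\in\mu,\ v^2=-2n}\big(\operatorname{sgn}(v\cdot x')-\operatorname{sgn}(v\cdot x)\big).$$
The sum is finite, because the hyperplanes $v^\perp$ are locally finite in $P$. The function $c=c_{\mu,n}$ is $\Gamma_0$-invariant and satisfies $c(x,x')+c(x',x'')=c(x,x'')$. Hence
$$\Phi_{\mu,n}(g)=c_{\mu,n}(x,gx)$$
is independent of $x$ and defines a homomorphism $\Gamma_0\to\mathbb Z$. If $\gamma$ acts on $A$ as $-1$, the substitution $v\mapsto-\gamma v$ gives $c(\gamma x,\gamma x')=-c(x,x')$. This proves the sign rule.

Let $\Phi=(\Phi_{\mu,n})_{\mu,n}$. It vanishes on $W$, which is generated by involutions. So $\Lambda:=\Phi(G_0)=\Phi(\Gamma_0)$. This group is torsion-free, and it is finitely generated by [St].

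Now fix $N,\phi,\lambda$ as in (4). An even indefinite lattice whose rank exceeds the number of generators of its discriminant group by at least 2 is unique in its genus, and every isometry of its discriminant form lifts [Ni, Theorem 1.14.2]. We can therefore write
$$S=\langle e,f\rangle\oplus N(-1),\qquad e^2=f^2=0,\quad e\cdot f=1,$$
with $e,f\in\overline P$, in a way that induces $\phi$. The Eichler transvection
$$E_\lambda:\quad f\mapsto f,\qquad e\mapsto e+\lambda+\tfrac12(\lambda,\lambda)f,\qquad y\mapsto y+(y,\lambda)f\quad(y\in N)$$
lies in $\Gamma_0$.

Take $x=e+tf$ with $t>n$. Let $v=ae+bf+y$ have square $-2n$, where $a,b\in\mathbb Z$ and $y\in N^*$. Then
$$2a\,(v\cdot E_\lambda x)=2a^2t-2n+(y-a\lambda,y-a\lambda),$$
and the same identity with $\lambda=0$ computes $2a(v\cdot x)$. If $a\neq0$, both $v\cdot x$ and $v\cdot E_\lambda x$ therefore have the sign of $a$, and $v$ contributes nothing.

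If $a=0$, then $v\cdot x=b$ and $v\cdot E_\lambda x=b-(y,\lambda)$. Summing over $b\in\mathbb Z$ gives
$$\Phi_{\mu,n}(E_\lambda)=-2\sum_{y\in\phi(\mu),\ (y,y)=2n}(y,\lambda).$$
Up to the factor $-2$, these are the Fourier coefficients of (4). By Müller's theorem, the complex span of $\Lambda$ has dimension at least $\dim\mathcal S_{10}(A)$. ∎

**Lemma 7.** *We have $\dim\mathcal S_{10}(A)\ge\Delta/8-2$. For the Fermat quartic, $\dim\mathcal S_{10}(A)=26$.*

*Proof.* Forms of weight 10 take values in the span of the vectors $\mathfrak e_\mu-\mathfrak e_{-\mu}$. This space has dimension $d=(\Delta-|A[2]|)/2$, and we restrict $\mathsf S$ and $\mathsf T$ to it. The Riemann–Roch formula [Bo, p. 228] gives
$$\dim\mathcal S_{10}(A)=d+\frac{10d}{12}-\alpha(-\mathsf S)-\alpha\big((\mathbf e(\tfrac53)\mathsf S\mathsf T)^{-1}\big)-\beta.$$
Here $\alpha(M)=\sum t_j$ if $M$ has eigenvalues $\mathbf e(t_j)$ with $0\le t_j<1$. The number $\beta$ is the same sum for $\mathsf T$, but taken with $0<t_j\le1$.

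Put $\mathcal G(m)=\sum_\mu\mathbf e(mq(\mu))$. Then
$$s_1:=\operatorname{tr}(-\mathsf S)=\frac{i\,(\mathcal G(-2)-\mathcal G(2))}{2\sqrt\Delta},\qquad s_2:=\operatorname{tr}(\mathsf S\mathsf T)=\frac{-i\,(\mathcal G(-1)-\mathcal G(3))}{2\sqrt\Delta}.$$
The two matrices inside $\alpha$ have orders dividing 2 and 3, so their traces determine their eigenvalues. This gives
$$\dim\mathcal S_{10}(A)=\frac{5d}4+\frac{s_1}4-\beta+\epsilon,\qquad|\epsilon|\le\frac{2|s_2|}{3\sqrt3}.$$

In general $|\mathcal G(m)|^2\le\Delta\,|A[m]|\le m^2\Delta$, so $|s_1|,|s_2|\le2$. Also $\beta\le d$ and $d\ge(\Delta-4)/2$. The first claim follows.

For the Fermat quartic, $A=(\mathbb Z/8)^2$ and $q(a,b)=(a^2+b^2)/16$, so $d=30$. One finds
$$\mathcal G(\pm2)=\pm16i,\qquad \mathcal G(-1)=\mathcal G(3)=-8i.$$
Thus $s_1=2$ and $s_2=0$.

The residue $a^2\bmod16$ takes each of the values $0,1,4,9$ twice. Hence the values of $q$, taken in $[0,1)$, sum to 24 over $A$. They vanish exactly on $A[2]$, so $\beta=12$. The dimension is $\frac{75}2+\frac12-12=26$. ∎

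*Proof of Theorem 2.* Proposition 6 and Lemma 7 give the bound on the Betti number. The group $\operatorname{Aut}(Y)/G_0$ embeds in the rotation group of a positive definite binary lattice, so it has order at most 6. If $\operatorname{Aut}(Y)$ has $r$ generators, Schreier's formula gives $\Delta/8-2\le6(r-1)+1$. Hence $r>\Delta/48$. ∎

## 5. A character that detects a symplectic involution

We return to the Fermat quartic. The homomorphism $\Phi$ kills every element of finite order, so the following character does not factor through it.

**Proposition 8.** *There is a homomorphism $\chi:\Gamma_\pm\to\mathbb F_2$ that is nonzero on some involution of $G_0$.*

### 5.1. Vinberg's lattice

As in [KOY], we use the overlattice
$$S=U\oplus E_8^2\oplus\langle2\alpha,2\beta\rangle\ \subset\ S_1=U\oplus E_8^2\oplus\langle\alpha,\beta\rangle,\qquad\alpha^2=\beta^2=-2,\quad \alpha\cdot\beta=0.$$

Vinberg [Vi, §2] proved that $O^+(S_1)=W_1\rtimes\mathfrak S_5$, where $W_1$ is a Coxeter group generated by reflections and $\mathfrak S_5$ is the stabilizer of a chamber. The walls of this chamber are orthogonal to the following 50 vectors. The group $\mathfrak S_5$ acts on the first thirty by permuting indices.

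* Ten *vertex roots* $b_{ij}$, indexed by the 2-subsets of $\{1,\dots,5\}$, and fifteen *edge roots* $e_{ij|kl}$, indexed by unordered pairs of disjoint 2-subsets. We have $e_{ij|kl}\cdot b_{ij}=e_{ij|kl}\cdot b_{kl}=1$, and all other products of distinct roots among these 25 vanish. Their diagram is the subdivided Petersen graph. The *colour* of $e_{ij|kl}$ is the missing fifth index.
* Five vectors $\delta_m\in S_1^*$ with $\delta_m^2=-1$ and $\delta_m\cdot\delta_{m'}=1$ for $m\ne m'$. The vector $\delta_m$ has product 1 with the three edge roots of colour $m$, and product 0 with the other 22 roots above.
* Twenty roots lying in $2S_1^*$.

Let $\eta:O^+(S_1)\to\mathbb Z/2$ record whether the classes of $\alpha/2$ and $\beta/2$ in $S_1^*/S_1$ are exchanged. It vanishes on reflections in roots. It is 1 on the reflection in each $\delta_m$, since $\delta_m$ lies in the class of $(\alpha+\beta)/2$. Put $z=\sum b_{ij}$.

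**Lemma 9.** *We have $z\equiv2\delta_m\equiv\alpha+\beta\pmod{2S_1}$, and $\eta$ restricts to the sign character of $\mathfrak S_5$.*

*Proof.* The incidence matrix of the Petersen graph has rank 9 modulo 2. So the Gram matrix of the 25 roots has rank 18 modulo 2, which is the rank of the form on $S_1/2S_1$. Hence a vector of $S_1$ having even product with all 25 roots lies in $2S_1^*$.

This applies to $z$. Since $(z/2)^2=-5$, and $(\alpha+\beta)/2$ represents the only class with odd integral square, the first claim follows.

It also applies to the sum $z_1$ of the five edge roots of the pentagon on the vertices $\{i,i+1\}$, and to the corresponding sum $z_2$ for the vertices $\{i,i+2\}$, with indices modulo 5. The vectors $z_1/2$ and $z_2/2$ are orthogonal and have square $-5/2$, so their classes are distinct. The permutation $i\mapsto2i$ exchanges them. Thus $\eta$ is nontrivial on $\mathfrak S_5$. ∎

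### 5.2. An affine action over $\mathbb F_4$

Write $\mathbb F_4=\mathbb F_2(\zeta)$, with conjugation $\bar\zeta=\zeta+1$. Let $V=S_1\otimes\mathbb F_4$, with conjugation acting on the second factor. The pairing with $S_1^*$ extends $\mathbb F_4$-linearly to $V$.

For an edge root $e=e_{ij|kl}$ of colour $m$, with $i<j$ and $k<l$, let $\varepsilon(e)\in\mathbb F_2$ be the parity of the arrangement $(i,j,k,l,m)$. This does not depend on the order of the two pairs. For vertex roots $b$ and edge roots $e$, define affine functions on $V$ by
$$p_b(x)=x\cdot b,\qquad p_e(x)=x\cdot e+\zeta+\varepsilon(e).$$

We assign a map $V\to V$ to each generator of $O^+(S_1)$.

* To the reflection in a vertex or edge root $r$, assign $R_r(x)=x+p_r(x)\,r$.
* To the reflection in $\delta_m$, assign $D_m(x)=\bar x+(\bar x\cdot\delta_m)z+\sum_{i\ne m}b_{im}$.
* To each of the other twenty reflections, assign the identity.
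* To $a\in\mathfrak S_5$, assign $T_a(x)=a(x^{(a)})+c(a)$. Here $x^{(a)}$ is $x$ for even $a$ and $\bar x$ for odd $a$, and
$$c(a)=\sum_{i<j,\ a(i)>a(j)}b_{a(i)a(j)}.$$

**Lemma 10.** *These maps define an action of $O^+(S_1)$ on $V$.*

*Proof.* We check the defining relations of $W_1\rtimes\mathfrak S_5$.

*The 25 roots.* We have $p_r(x+tr')=p_r(x)+t\,(r\cdot r')$. Hence $R_r^2=1$, and $R_r$ commutes with $R_{r'}$ when $r\cdot r'=0$. When $r\cdot r'=1$, both $R_rR_{r'}R_r$ and $R_{r'}R_rR_{r'}$ equal
$$x\mapsto x+(p_r(x)+p_{r'}(x))(r+r').$$

*The $\delta_m$.* Since $\delta_m$ is orthogonal to all vertex roots, $D_m^2=1$. There is no Coxeter relation between distinct $\delta_m$.

The vector $\sum_{i\neq m}b_{im}$ has product 0 with the edge roots of colour $m$, and product 1 with the other edge roots. So for each of the 25 roots $r$,
$$p_r(D_mx)=\overline{p_r(x)}+r\cdot\delta_m.$$
If $r\cdot\delta_m=0$, it follows that $D_m$ commutes with $R_r$. If $r\cdot\delta_m=1$, it follows that
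$$D_mR_rD_m(x)=x+(p_r(x)+1)(r+z).$$
This involution commutes with $R_r$, because $p_r$ is unchanged by adding multiples of $r$ or $z$. Thus $(D_mR_r)^4=1$, as required.

*The other twenty roots.* Such a root has even product with every root, and its square differs from that of $\delta_m$. So every finite Coxeter exponent between it and another generator is even. These relations hold because the other generators act as involutions.

*The group $\mathfrak S_5$.* Counting inversions modulo 2 gives $c(aa')=c(a)+a\,c(a')$, so $T_{aa'}=T_aT_{a'}$. Reordering within the two pairs of an edge gives
$$\varepsilon(ae)=\varepsilon(e)+\eta(a)+c(a)\cdot ae.$$
Therefore $p_{ar}(T_ax)=p_r(x)^{(a)}$ for all 25 roots $r$, and so $T_aR_r=R_{ar}T_a$. Finally, $c(a)$ is fixed by conjugation and orthogonal to every $\delta_m$. This gives $T_aD_m=D_{a(m)}T_a$. ∎

By Lemma 9, the semilinear part of the action of $g$ is $g$ composed with $\eta(g)$ conjugations. It suffices to check this on the generators, noting that the last twenty reflections are trivial modulo 2.

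Let $c(g)$ be the image of $0\in V$ under $g$. This extends the notation $c(a)$. On $\ker\eta$ we obtain the cocycle identity
$$c(gg')=c(g)+g\,c(g').\tag{5}$$

### 5.3. Proof of Proposition 8

Since $S_1/S=A[2]$, every element of $\Gamma_\pm$ preserves $S_1$. It acts trivially on both $S_1/S$ and $S_1^*/S_1$. In particular $\Gamma_\pm\subset\ker\eta$.

Let $w:V\to\mathbb F_4$ be the coefficient of $\alpha$. This linear form factors through $(S_1/S)\otimes\mathbb F_4$, so it is $\Gamma_\pm$-invariant. By Lemma 9, $w(z)=1$. By (5),
$$\tilde\chi(g)=w(c(g))$$
is a homomorphism from $\Gamma_\pm$ to the additive group $\mathbb F_4$.

Let $s\in\Gamma_0$ exchange the two copies of $E_8$ and fix the other summands. The nonzero vectors of $S_1^*$ negated by $s$ have the form $(y,-y)\in E_8^2$, so their squares are at most $-4$. Hence no mirror of $W_1$ or of $W$ contains the fixed space of $s$. So $s$ preserves a chamber of each group. This has two consequences:

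* $s$ is conjugate under $W$ to an involution of $G_0$;
* $s=\gamma a\gamma^{-1}$ for some $\gamma\in O^+(S_1)$ and some involution $a\in\mathfrak S_5$.

Since $\eta(a)=\eta(s)=0$, we may take $a=(12)(34)$. Replacing $\gamma$ by $\gamma\cdot(12)$ if necessary, we may assume $\eta(\gamma)=0$. Apply (5) to $s\gamma=\gamma a$, and then apply $w$. Since $w\circ s=w$, this gives
$$\tilde\chi(s)=w'(c(a))=w'(b_{12}+b_{34}),\qquad\text{where } w'=w\circ\gamma.$$
The form $w'$ is $a$-invariant, and $a$ exchanges the other eight vertex roots in pairs. Therefore $w'(b_{12}+b_{34})=w'(z)$. Every isometry fixes the class of $z/2$ in $S_1^*/S_1$, so $w'(z)=w(z)=1$.

Thus $\tilde\chi(s)=1$. Composing $\tilde\chi$ with an additive map $\mathbb F_4\to\mathbb F_2$ that sends $1$ to $1$ gives $\chi$. ∎

## 6. End of the proof of Theorem 1

**Part (2).** Let $E$ be the space of homomorphisms $G_0\to\mathbb F_2$ that are invariant under conjugation by $J^2$.

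By Proposition 6 and Lemma 7, $E$ contains the subspace $\operatorname{Hom}(\Lambda,\mathbb F_2)$, of dimension at least 26. Every element of this subspace vanishes on the involutions of $G_0$. Since $J^2\in\Gamma_\pm$, the space $E$ also contains $\chi|_{G_0}$, which is nonzero on an involution. So $\dim E\ge27$.

On $E$ we have $(J-1)^2=J^2-1=0$. Hence the kernel of $J-1$ has dimension at least $\lceil27/2\rceil=14$. Every $J$-invariant homomorphism $G_0\to\mathbb F_2$ extends to $G=G_0\rtimes\langle J\rangle$, and its value on $J$ can be chosen freely. Therefore
$$\dim\operatorname{Hom}(G,\mathbb F_2)\ge15.$$
So $G$ surjects onto $(\mathbb Z/2)^{15}$ and cannot be generated by fourteen elements. With part (1), the minimal number of generators is exactly 15.

**Part (3).** By part (1), $G^{\rm ab}$ is a quotient of $\mathbb Z/4\oplus(\mathbb Z/2)^{14}$. It surjects onto $\mathbb Z/4$ and onto $(\mathbb Z/2)^{15}$, so it has order at least $2^{16}$. This determines $G^{\rm ab}$.

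Let $K_0=K\cap G_0$. It is an extension of $\mathfrak S_4$ by the diagonal group $\{t\in(\mathbb Z/4)^3:t_1+t_2+t_3=0\}$. A 3-cycle fixes no nonzero element of this group, so the diagonal group lies in $[K_0,K_0]$. Hence $K_0^{\rm ab}=\mathbb Z/2$.

By part (1), $G$ is generated by $K_0$, $J$ and thirteen anti-symplectic involutions $g_n$. By Schreier's lemma, $G_0$ is generated by $K_0$ and the elements $J^ag_nJ^{-a-2}$ with $a\in\mathbb Z/4$. The elements for $a$ and $a+2$ are mutually inverse, so 26 of them suffice. Thus $G_0^{\rm ab}$ is a quotient of $\mathbb Z^{26}\oplus\mathbb Z/2$.

On the other hand, $G_0^{\rm ab}$ has rank at least 26 by Section 4, and $\dim\operatorname{Hom}(G_0,\mathbb F_2)\ge27$ by the proof of part (2). Hence $G_0^{\rm ab}\cong\mathbb Z^{26}\oplus\mathbb Z/2$. ∎
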